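# Classification and stability of the N+2 vortex configurations

Claude

*Autonomous unpublished manuscript*

We study rigidly rotating configurations of $N$ weak and $K$ strong point vortices in the limit of large $N$. Chen, Kolokolnikov and Zhirov constructed configurations in which the weak vortices fill a disc with $K$ disjoint circular holes. They left open the stability of these states and the description of states whose holes overlap. We show that every steady state is a uniform patch bounded by an algebraic curve of a special form, and we find all steady states for $K=1$ and $K=2$, with arbitrary positive strengths. For $K=2$, the overlapping states form a single branch, parametrized by the division of the weak vortices between two swarms. Exactly one of them has a single swarm, and we compute it in closed form. All of these states are energetically stable, and every overlapping state is a limit of stable point-vortex equilibria.

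## 1. Introduction

In Helmholtz's model, point vortices with circulations $2\pi\gamma_k>0$ move according to

$$\frac{dz_j}{dt}=i\sum_{k\ne j}\gamma_k\frac{z_j-z_k}{|z_j-z_k|^2}.\tag{1.1}$$

After scaling, a *relative equilibrium* has the form $z_j=e^{it}x_j$. Its vorticity $\mu=\sum\gamma_j\delta_{x_j}$ is a critical point of the conserved energy

$$E(\mu)=\frac12\int|x|^2d\mu-\frac12\iint_{x\neq y}\log|x-y|\,d\mu(x)\,d\mu(y).\tag{1.2}$$

We call it *stable* if the linearization has no eigenvalue with positive real part. This holds exactly when the Hessian of $E$ is positive semi-definite [1,2].

Chen, Kolokolnikov & Zhirov [1] considered $N$ vortices of strength $a/N$, together with $K$ vortices of strengths $b_k$ at distinct points $\eta_k$. As $N\to\infty$, the weak vortices are described by a probability density $\rho$. Put

$$\mu=a\rho+\sum_{k=1}^Kb_k\delta_{\eta_k},\qquad v(x)=\int_{y\ne x}\frac{x-y}{|x-y|^2}\,d\mu(y)-x.\tag{1.3}$$

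We call $\mu$ a *steady state* if $\rho$ is bounded and $v=0$ holds $\mu$-almost everywhere. Every limit of stable relative equilibria is of this type (result 6.2). Throughout, we write

$$\eta_0=0,\qquad R_0^2=a+b_1+\dots+b_K,\qquad R_k^2=b_k,\qquad B_k=\{|z-\eta_k|<R_k\}.$$

If $B_1,\dots,B_K$ are disjoint and lie in $B_0$, then the uniform density on the rest of $B_0$ is a steady state [1]. We call these states *packings*. For $K=2$, the simulations in [1] also produced states in which $B_1$ and $B_2$ overlap. The overlap did not seem to depend on the initial data, as long as the weak vortices started on one side of the strong pair. These states, and the stability of $N+K$ configurations, were listed there as open problems.

The closest exact solutions are due to Crowdy [3,4], who built symmetric equilibria of patches and point vortices from Schwarz functions and algebraic curves. Crowdy & Marshall [5] found a branch with two equal point vortices and two equal patches, and tested its robustness numerically. It is the case $b_1=b_2$, $m=a/2$ of our result 5.1. Cao, Fan & Li [6] proved radial symmetry for patches with point vortices when the angular velocity is non-positive, whereas here it is positive. When the $\eta_k$ are pinned, the patches are Coulomb gas droplets [7–9]. In our problem the $\eta_k$ are unknown and must themselves be in equilibrium.

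Our goal is to solve the $N+2$ problem completely, with no assumption on the symmetry, topology or smoothness of the swarm. The classification is result 5.1, the formula for the overlap is result 4.1, and stability is treated in §6.

## 2. N+K problem

Define

$$C_k(z,w)=(z-\eta_k)(w-\bar\eta_k)-R_k^2,\qquad k=0,\dots,K.$$

We regard a polynomial in $(z,w)$ as a function on the plane by setting $w=\bar z$.

Take a steady state. Let $\Sigma=\operatorname{supp}\rho$ and $S(z)=\int(z-\zeta)^{-1}d\mu(\zeta)$, so that $\bar v=S-\bar z$ away from the strong vortices. The contribution of $\rho$ to $S$ is bounded, log-Lipschitz and in $W^{1,p}_{\rm loc}$ for all $p<\infty$. Since $|v|\to\infty$ at infinity and near each strong vortex, $\Sigma$ is compact and avoids the strong vortices. By continuity, $S=\bar z$ on $\Sigma$. The derivative $\bar\partial(S-\bar z)=\pi a\rho-1$ therefore vanishes almost everywhere on $\Sigma$, so $\pi a\rho=1_\Sigma$.

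We have $v(\eta_k)=0$, and by antisymmetry $\int x\,d\mu=-\int v\,d\mu=0$. Hence

$$S=\frac{b_k}{z-\eta_k}+\bar\eta_k+O(z-\eta_k)\ \text{ near }\eta_k,\qquad S=\frac{R_0^2}{z}+O(z^{-3})\ \text{ near }\infty.\tag{2.1}$$

We now use the exponential transform, a standard tool for quadrature domains [10]. Let $q(z)=\prod_{k\ge1}(z-\eta_k)$ and

$$\Phi(z,x)=q(z)\overline{q(x)}\,\big(\bar x-S(z)\big)\big(z-\overline{S(x)}\big)e^{I(z,x)},\qquad I=\frac1\pi\int_\Sigma\frac{dA(\zeta)}{(\zeta-z)(\bar\zeta-\bar x)}.\tag{2.2}$$

For $z\ne x$ we have $\bar\partial_zI=-1_\Sigma/(\bar z-\bar x)$. Because $S=\bar z$ on $\Sigma$, this gives $\bar\partial_z\Phi=0$. A singularity at $z=x$ can occur only if $x\in\Sigma$. In that case $|e^I|=O(|z-x|^{-2})$, so $\Phi$ grows at most logarithmically and the singularity is removable.

Thus $\Phi$ is a polynomial in $z$ of degree at most $K+1$. Since $\Phi(x,z)=\overline{\Phi(z,x)}$, we obtain $\Phi(z,x)=P(z,\bar x)$ for a polynomial $P$ that is real on the plane. Off $\Sigma$, formula (2.2) gives

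$$P(z,S(z))=0,\qquad P(z,\bar z)=|q|^2|v|^2e^{I(z,z)}\ge0.\tag{2.3}$$

For $z,x\in\Sigma$, it gives $P(z,\bar x)=-q(z)\overline{q(x)}|z-x|^2e^I$.

We claim that $|\operatorname{Im}I|\le\pi/2$. By a similarity we may take $z=-1$ and $x=1$. The integrand then has imaginary part $2\operatorname{Im}\zeta/|\zeta^2-1|^2$, whose integrals over the upper and lower half-planes are $\pm\pi^2/2$. This proves the claim. Hence $\operatorname{Re}e^I\geq0$, and letting $z\to x$ in $\Sigma$ shows that $P\le0$ on $\Sigma$. It follows that $\Sigma$ is the closure of $\{P<0\}$.

To identify $P$, put $w=\bar x$ and $F_j(z)=\pi^{-1}\int_\Sigma\bar\zeta^{\,j}(z-\zeta)^{-1}dA$. As $w\to\infty$,

$$\log\big[(1-S/w)e^I\big]=\frac{F_0-S}{w}+\frac{F_1-S^2/2}{w^2}+O(w^{-3}).$$

Both coefficients vanish at infinity. They are holomorphic away from the strong vortices, again because $S=\bar z$ on $\Sigma$. By (2.1), they equal

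$$-\sum_{k\ge1}\frac{b_k}{z-\eta_k}\qquad\text{and}\qquad-\sum_{k\ge1}\left(\frac{b_k\bar\eta_k}{z-\eta_k}+\frac{b_k^2}{2(z-\eta_k)^2}\right).$$

These are also the first two coefficients of $\sum_{k\ge1}\log\big[1-b_k/((z-\eta_k)(w-\bar\eta_k))\big]$. Moreover, $z-\overline{S(x)}=C_0/w+O(w^{-3})$. Hence $Q=P-C_0C_1\cdots C_K$ is $O(w^{K-2})$, and by symmetry it is also $O(z^{K-2})$.

If $Q=0$, then up to a null set $\Sigma$ consists of the points lying in an odd number of the discs. Thus $1_\Sigma\ge1_{B_0}-\sum_{k\ge1}1_{B_k}$. Both sides have integral $\pi a$, so they agree and the state is a packing. Conversely, for a packing every $C_k$ divides $Q$, so $Q=0$. We have obtained the following result.

**Result 2.1.** Every steady state is uniform on the closure of $\{P<0\}$, where

$$P=C_0C_1\cdots C_K+Q$$

and $Q$ has degree at most $K-2$ in each variable. It is a packing if and only if $Q=0$. In particular, every steady state of the $N+1$ problem is a packing.

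## 3. N+2 problem

Now let $K=2$, and read indices modulo 3. Then $Q$ is a constant $c$, so that

$$P=c-G,\qquad G=H_0H_1H_2,\qquad H=(H_0,H_1,H_2)=(-C_0,C_1,C_2).$$

We call a steady state *overlapping* if $c\ne0$.

Consider such a state. Let $D$ be the complement of $\Sigma$ in the Riemann sphere, and label the points $\infty,\eta_1,\eta_2$ by $0,1,2$. By (2.3), the functions $f_k=C_k(z,S(z))$ satisfy $f_0f_1f_2=-c$ on $D$. Together with (2.1), this shows that $f_k$ has a double zero at the $k$th labelled point, simple poles at the other two, and no other zeros or poles. In particular, $\eta_1,\eta_2\ne0$.

The boundary values of $f_k$ lie in a compact subset of $\mathbb R\setminus\{0\}$, so $f_k$ has as many zeros as poles in each component of $D$. All three labelled points therefore lie in one component. On any other component, $z+S$ and $i(z-S)$ would be bounded holomorphic functions with real boundary values. They would both be constant, which is absurd. Hence $D$ is connected.

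We say that the three circles form a *necklace* if any two of them cross, and each $H_k$ is positive at both crossing points of the other two circles. The set $\{G>0\}$ then has five components. Two are curvilinear *triangles*, on which all $H_k>0$. The others are the *lenses*

$$L_0=B_1\cap B_2,\qquad L_1=B_2\setminus\bar B_0,\qquad L_2=B_1\setminus\bar B_0.$$

On $L_i$, only $H_i$ is positive.

A *peak* is a critical point of $G$ in the plane that lies off the circles and is neither a local minimum nor a non-degenerate saddle. Each component of $\Sigma$ contains a local maximum with $G>c$, which is a peak. A *stagnation point* is a zero of $v$ in $D\setminus\{\eta_1,\eta_2\}$. By (2.3), it is a local maximum with $G=c$, so it is also a peak.

The next three results are proved in appendix A. In the first two, the radii are arbitrary.

**Result 3.1.** If the centres are distinct and $G$ has five peaks, then after a relabelling the circles form a necklace. For a necklace, all critical points of $G$ in $\mathbb C^2$ are real and non-degenerate. They are the six crossing points and one extremum in each bounded region.

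**Result 3.2.** Take a necklace with $\eta_0=0$. Let $P=Q-G$, where $Q$ is real, has degree at most one in each variable, and is sufficiently close to a given positive constant. Suppose that $P\le0$ at all five of its local minima. On $\{P<0\}$, put $\chi=1$ in the triangles and $\chi=-1$ in the lenses. Put $\chi=0$ elsewhere, and let

$$S_\chi(z)=\frac1\pi\int\frac{\chi(\zeta)\,dA}{z-\zeta}+\sum_{k=1,2}\frac{R_k^2}{z-\eta_k}.$$

Then $\int\chi\,dA=\pi(R_0^2-R_1^2-R_2^2)$. Moreover, $S_\chi=\bar z$ where $\chi=1$, and $P(z,S_\chi(z))=0$ where $P>0$.

**Result 3.3.** If the support of an overlapping state has $n$ components, then $G$ has at least $n+1$ peaks on the level $G=c$, each of which is degenerate or is a stagnation point.

Suppose that $\chi\ge0$ in result 3.2. Then $\rho=\chi/(\pi a)$ is a probability density, and $v=0$ on its support. Expanding $P(z,S_\chi(z))=0$ at $\eta_k$ gives the velocities of the strong vortices:

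$$b_k\overline{v(\eta_k)}=-\frac{\partial_wQ(\eta_k)}{(\eta_k-\eta_{k+1})(\eta_k-\eta_{k+2})},\qquad k=1,2.\tag{3.1}$$

Let $g_i$ be the maximum of $G$ on $L_i$, and let $g_*$ be the smallest of the five local maxima. We call a necklace *balanced* if $g_0=g_1=g_2=g_*$. Taking $Q=g_*$ in (3.1) shows that a balanced necklace yields a steady state.

Conversely, suppose that an overlapping state has five peaks with $G\ge c$. By results 3.1 and 3.3, these are the five maxima of a relabelled necklace, and $c=g_*>0$. Result 3.2 then applies, with $|\chi|=1_\Sigma$ almost everywhere. If $B_1$ or $B_2$ played the role of $B_0$, then $|\int\chi|$ would be $\pi(a+2b_2)$ or $\pi(a+2b_1)$, which exceeds $|\Sigma|=\pi a$. So no relabelling is needed, and $\int\chi=\int|\chi|$. Thus $\chi\geq0$, which means that the necklace is balanced.

**Result 3.4.** Every balanced necklace gives an overlapping state with $c=g_*$. Every overlapping state having five peaks with $G\geq c$ arises in this way. By result 3.3, this includes every overlapping state with disconnected support.

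## 4. States with one swarm

Suppose that an overlapping state has connected support. Let $z(\zeta)$ map the upper half-plane conformally onto $D$, and put $w=S(z)$. The boundary of $D$ is semi-algebraic, so $z$ extends continuously to the real axis, where $z+w$ and $i(z-w)$ are real. By reflection, as in [11], $z$ is rational of degree three and $w(\zeta)=\overline{z(\bar\zeta)}$.

Let $p_k$ be the preimage of the $k$th labelled point, and let $X_k=(\zeta-p_k)(\zeta-\bar p_k)$. Comparing zeros and poles shows that $f_k$ is a non-zero real multiple of

$$U_k=\frac{X_k^2}{X_{k+1}X_{k+2}}.$$

We first show that the $X_k$ are linearly independent. Otherwise the $p_k$ lie on a hyperbolic geodesic, which we may take to be the imaginary axis, so the $f_k$ are even in $\zeta$. The value of $f_0/f_2$ at $p_1$, which is $\eta_1/(\eta_1-\eta_2)$, is then real. We may therefore take $\eta_1$ and $\eta_2$ to be real.

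In that case $z+w$ and $zw$ are real affine combinations of the $f_k$, so they are even. As $z$ is not even, $z(-\zeta)=w(\zeta)$. Hence $\Sigma$ is symmetric about the real axis, and by univalence $z$ is real in the upper half-plane only on the imaginary axis.

Along the image of that axis, $v$ changes sign between consecutive labelled points. This gives two stagnation points. Next, rescale the $X_k$ by real factors so that $\sum X_k=0$. At some $\zeta$ off the axis, $X_1/X_0=e^{2\pi i/3}$. All $U_k$ equal 1 there, so $z+w$ and $zw$ are real while $z$ is not. Thus $w=\bar z$, and this point and its mirror image are two more stagnation points.

With the maximum in $\Sigma$, we have five peaks, so $\Sigma$ lies in one triangle of a necklace. But reflection in the line of centres exchanges the two triangles. This contradicts the symmetry of $\Sigma$ and proves the independence.

It follows that $(X_0:X_1:X_2)$ parametrizes a smooth real conic, which meets the coordinate lines at non-real points. After a positive rescaling of the $X_k$, its equation is

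$$\sum_kX_k^2-2\sum_k\cos\alpha_k\,X_{k+1}X_{k+2}=0,\qquad0<\alpha_k<\pi.\tag{4.1}$$

This form changes sign on the positive octant. It increases there with each $\alpha_k$, and it is semi-definite when $\sum\alpha_k=\pi$. Hence $\sum\alpha_k<\pi$. Its signature is $(2,1)$, so minus its determinant is positive:

$$\Delta=\sum_k\cos^2\alpha_k+2\prod_k\cos\alpha_k-1>0.$$

At $p_k$ we have $X_{k+2}/X_{k+1}=e^{\pm i\alpha_k}$. The three points with the plus sign lie in the same half of the conic. This holds for equal angles by cyclic symmetry, and hence on the connected set $\sum\alpha_k<\pi$ by continuity. Reflecting the state if necessary, we take all signs to be positive.

Put $(\beta_0,\beta_1,\beta_2)=(-\alpha_0,\alpha_1,\alpha_2)$ and $(\zeta_0,\zeta_1,\zeta_2)=(\bar p_0,p_1,p_2)$. At each $\zeta_k$,

$$X_{k+2}/X_{k+1}=e^{i\beta_k},\qquad z=\eta_k,\qquad\operatorname{Res}w\,dz=R_k^2.\tag{4.2}$$

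The centres are not collinear. If they were, a combination of the $C_k$ with non-zero coefficients would be constant. The conic would then lie in a cubic $\sum a_kX_k^3=a'X_0X_1X_2$ with all $a_k\ne0$, and such a cubic is either smooth or a union of three lines.

We can therefore solve for $z$ in terms of the $f_k$:

$$z=A+\sum_kA_kU_k,\qquad w=\bar A+\sum_k\bar A_kU_k.\tag{4.3}$$

Since $z$ is finite at $\zeta_k$, we have $A_{k+1}=-A_{k+2}e^{3i\beta_k}$. So the $|A_k|$ are equal, and

$$e^{3i(\beta_0+\beta_1+\beta_2)}=-1.\tag{4.4}$$

Near $\zeta_k$, regard $s=X_{k+2}/X_{k+1}$ as a function of $t=X_k/X_{k+1}$. Then $U_k=t^2/s$, $U_{k+1}=1/(ts)$ and $U_{k+2}=s^2/t$. Differentiating (4.1) at $t=0$ gives

$$s=e^{i\beta_k},\qquad s'=\frac{s\cos\beta_{k+1}+\cos\beta_{k+2}}{i\sin\beta_k},\qquad s''=\frac{\Delta}{i\sin^3\beta_k}.$$

The residue of $U_{k+1}\,dU_{k+2}$ is $3s''/2$, and terms containing $U_k$ have no residue. Thus (4.2) becomes

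$$\eta_k=A+3A_{k+2}\,ss',\qquad R_k^2=\lambda\frac{\sin3\beta_k}{\sin^3\beta_k},\qquad\text{where }\lambda=3\Delta|A_k|^2>0.\tag{4.5}$$

In particular, $\sin3\alpha_k>0$. By (4.4), $\sum\beta_k=\pm\pi/3$. An angle $\alpha_k>2\pi/3$ would force $|\sum\beta_k|>\pi/3$. Hence all $\alpha_k<\pi/3$, and $\alpha_1+\alpha_2-\alpha_0=\pi/3$.

This equation determines $\lambda$. Indeed, (4.5) defines each $\alpha_k\in(0,\pi/3)$ as a function of $\lambda>0$, with $\alpha_0<\alpha_1,\alpha_2$ and

$$\lambda\frac{d\alpha_k}{d\lambda}=\frac{\sin3\alpha_k}{6\cos\alpha_k}.$$

At any root, $\sin3\alpha_0=-\sin(3\alpha_1+3\alpha_2)<\sin3\alpha_1+\sin3\alpha_2$. So $\alpha_1+\alpha_2-\alpha_0$ has positive derivative at every root, and there is at most one root.

The $A_k$ are now fixed up to a common phase, and $\eta_0=0$ fixes $A$. Subtracting the formulae for the centres in (4.5) gives

$$i(\eta_{k+1}-\eta_{k+2})=3A_k(\cot\beta_{k+1}+\cot\beta_{k+2})\big(\cos(\beta_{k+1}+\beta_{k+2})+\cos\beta_k\big).$$

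We simplify this using $\sum\beta_k=\pi/3$. Together with the existence proof in §5, we obtain the following result.

**Result 4.1.** For all $a,b_1,b_2>0$, there is exactly one overlapping state with connected support, up to rotation and reflection. Let $\lambda>0$ and $-\beta_0,\beta_1,\beta_2\in(0,\pi/3)$ be the unique solution of

$$R_k^2=\lambda(3\cot^2\beta_k-1),\qquad\beta_0+\beta_1+\beta_2=\frac\pi3.\tag{4.6}$$

The boundary of the swarm is the rational curve (4.3). With $\Delta=2\sqrt3\prod_j\cos(\pi/6-\beta_j)$, the distances between the centres are

$$|\eta_{k+1}-\eta_{k+2}|=3\sqrt{\frac\lambda\Delta}\;\big|\cot\beta_{k+1}+\cot\beta_{k+2}\big|\cos\Big(\frac\pi6-\beta_k\Big).\tag{4.7}$$

For the parameters $a=1$, $(b_1,b_2)=(1/4,1/2)$ of [1, fig. 3], these formulae give $\lambda\approx0.142$ and an overlap $R_1+R_2-|\eta_1-\eta_2|\approx0.18$.

## 5. States with two swarms

Fix the radii and let $d_k=|\eta_{k+1}-\eta_{k+2}|$. Up to isometry, a necklace is described by

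$$y=(-d_0^2,\;d_1^2,\;d_2^2).$$

Increasing $y_i$ enlarges the lens $L_i$. Inequalities between vectors are understood componentwise.

Suppose first that the centres are not collinear. Let $\theta_k(p)$ be the barycentric coordinates of $p$ with respect to the centres, and put $\ell=(-\theta_0,\theta_1,\theta_2)$. Then

$$\ell(p)\cdot H(z)=|z-p|^2+\ell(p)\cdot H(p).\tag{5.1}$$

Take $p$ to be the crossing point of circles 1 and 2 with $\theta_0<0$. The right-hand side is then positive for all $z$. Evaluating at the other crossing points shows that $\ell(p)>0$.

The region $\{\ell>0\}$ is bounded by the segment $[\eta_1,\eta_2]$ and the outward radial rays from $\eta_1$ and $\eta_2$. At each point of this boundary, some $H_k$ is negative. Hence $\ell>0$ on the whole triangle $T$ that has $p$ as a vertex. Reflection in the line through $\eta_1$ and $\eta_2$ maps $T$ into the other triangle $T'$, and it strictly increases $G$. So $T$ has the lower maximum, which we call $g_T$, and it carries the smaller swarm.

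Let $z_i$ be the maximum point in $L_i$, and let $M_{ik}=H_k(z_i)$. The matrix $M$ has positive diagonal entries and negative off-diagonal entries, and $M\ell(p)>0$. By the Neumann series, all entries of $M^{-1}$ are positive.

The condition $\nabla G(z_i)=0$ says that $\theta_k(z_i)C_k(z_i)=-\kappa_i$, with $\kappa_i$ independent of $k$. Apply (5.1) with $p=z_i$, taking $z$ to be a crossing point where $H_j>0$ for some $j\ne i$. This gives

$$\kappa_i=\frac{|z-z_i|^2}{3-H_j(z)/H_j(z_i)}>0.$$

When the centres move, $\sum\theta_k\,\delta C_k=\sum\theta_{k+1}\theta_{k+2}\,\delta(d_k^2)$ at any fixed point. Therefore

$$\delta g_i=\kappa_i\,(M\,\delta y)_i.\tag{5.2}$$

For $0<c<g_T$, let $\langle\cdot\rangle$ denote the average over $T\cap\{G=c\}$ with weight $1/|\nabla G|$. For $c=g_T$, let it denote the value at the maximum point. Writing $z-\eta_k=\sum_j\theta_j(\eta_j-\eta_k)$, we find

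$$\langle\delta G\rangle=2c\sum_{j\ne k}J_{jk}\,\delta\eta_k\cdot(\eta_k-\eta_j),\qquad J_{jk}=\langle\theta_j/C_k\rangle.$$

The left-hand side is proportional to the change in the enclosed area, or in $g_T$, so it vanishes for rigid motions of the three centres. This forces $J_{jk}=J_{kj}$. Since $\ell>0$ and $H>0$ on $T$, we have $J_{12}>0$ and $J_{01},J_{02}<0$. We obtain an analogue of Csikós's formula for unions of discs [12]:

$$\langle\delta G\rangle=-\omega\cdot\delta y\qquad\text{for some vector }\omega>0.\tag{5.3}$$

If the centres are collinear, then some non-trivial combination $\ell\cdot H$ is constant. Evaluation at the crossing points shows that we may take $\ell>0$ and $\ell\cdot H=1$. It follows that $\eta_0$ lies between $\eta_1$ and $\eta_2$, and that $M^{-1}$ is again positive.

So the collinear necklaces form the boundary $d_0=d_1+d_2$ of the set of admissible $y$. Each $g_i$ is smooth and even in the height of $\eta_0$ above the line through $\eta_1$ and $\eta_2$. It is therefore smooth in $y$ up to this boundary, and (5.2) holds there too.

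Now consider the flow

$$\frac{dy}{dc}=M^{-1}\big(\kappa_0^{-1},\kappa_1^{-1},\kappa_2^{-1}\big)^{\mathsf T}>0.\tag{5.4}$$

It raises each $g_i$ at unit rate, and it points away from the collinear boundary. By (5.3), it lowers $g_T$.

For each $c>0$, the necklaces with $g_*\ge c$ form a compact set. To see this, note that in any limit the five maxima lie in different components of $\{G>0\}$, since a path joining two of them would persist under perturbation. The limiting centres are distinct. Indeed, $d_1,d_2\geq R_0-\max(R_1,R_2)$, and $d_0=0$ would make circles 1 and 2 coincide, leaving at most two components. By result 3.1, the limit is a necklace, and by continuity it has the same labelling.

We can now prove the existence claimed in result 4.1. Necklaces exist: place $B_1$ and $B_2$ in $B_0$ so that they overlap and touch $\partial B_0$ at different points, and then push both slightly outwards. Choose a necklace that maximizes $g_*$.

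For this necklace $g_T=g_*$, since otherwise (5.4) would raise $g_*$. It is not collinear, since otherwise both triangles would have maximum $g_*$, and result 3.2 with $Q=g_*$ would give $a\le0$. Finally, suppose that some $g_i>g_*$. Choose $\delta g_i=-1$, with the other two $\delta g_j$ small and positive. Then $\delta y<0$, so $\delta g_T>0$ and $g_*$ increases, which is a contradiction. The necklace is therefore balanced, and its swarm lies entirely in $T'$.

Next, start (5.4) from any balanced necklace, with $c=g_*$. The necklace stays balanced while $g_T\geq c$, and $g_T-c$ decreases at rate at least one. By compactness, the flow reaches $g_T=c$, which is the unique state of result 4.1. Hence every balanced necklace lies on the backward orbit of that state.

Let $\pi m$ be the area of $T\cap\{G>c\}$. Along this orbit, $dm/dc$ is a positive multiple of $\langle\delta G\rangle-1$, which is negative. The backward orbit ends in one of two ways.

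- It reaches a collinear necklace at some $c>0$. There $m=a/2$ by symmetry. Also $R_1+R_2>d_0=d_1+d_2>2R_0-R_1-R_2$, so $R_1+R_2>R_0$.
- It continues until $c\to0$. Then $y$ converges by monotonicity and the lenses disappear. The limit is a packing by three mutually tangent circles, so $R_1+R_2\le R_0$.

The inequality $R_1+R_2\le R_0$ is equivalent to $a\ge2\sqrt{b_1b_2}$. When it holds, let $\pi m_*$ be the area of the smaller gap between the three mutually tangent circles. Results 2.1, 3.4 and 4.1 now give our main result.

**Result 5.1.** Let $a,b_1,b_2>0$. Up to rotation and reflection, the steady states of the $N+2$ problem are exactly the following.

1. If $a<2\sqrt{b_1b_2}$, there is one overlapping state $\mu_m$ for each $m\in[0,a/2]$.
2. If $a\ge2\sqrt{b_1b_2}$, there are the packings, and one overlapping state $\mu_m$ for each $m\in[0,m_*)$.

The state $\mu_0$ is that of result 4.1. For $m>0$, the weak vortices in $\mu_m$ form two swarms, of total strengths $m$ and $a-m$. Each swarm of $\mu_m$ is bounded by an analytic Jordan curve on which

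$$(R_0^2-|z|^2)\,(|z-\eta_1|^2-b_1)\,(|z-\eta_2|^2-b_2)=c,$$

where $c>0$ is a strictly decreasing function of $m$.

## 6. Stability

For packings, with any $K$, we use Onsager's smearing argument [13]. Replace each $b_k\delta_{\eta_k}$ in $\mu$ by $\pi^{-1}1_{B_k}$, and call the resulting measure $\tilde\mu$. Newton's theorem gives $E(\mu)\ge E(\tilde\mu)+\text{const}$, where the constant depends only on the $b_k$. Equality holds exactly when $B_1,\dots,B_K$ are disjoint and contain no weak vorticity. Among non-atomic positive measures of mass $R_0^2$, the unique minimizer of $E$ is $\pi^{-1}1_{B_0}$ [14]. So whenever packings exist, they are precisely the global minimizers of $E$.

An overlapping state $\mu_m$ needs a different argument. We move the strong vortices and let the swarms adjust, keeping their strengths fixed. For $\eta=(\eta_1,\eta_2)$ near its steady value, we seek $Q$ as in result 3.2, subject to four conditions. The three minima of $P=Q-G$ in the lenses must vanish. The set $T\cap\{P<0\}$ must have area $\pi m$; if $m=0$, we require instead that the minimum in $T$ vanish. These conditions linearize to

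$$\delta P(z_i)=0\quad(i=0,1,2),\qquad\langle\delta P\rangle=0.\tag{6.1}$$

The admissible $Q$ form a four-dimensional space. Those vanishing at all three $z_i$ are the multiples of a single polynomial $\Gamma$, which has constant sign on $T$. In the collinear case, this is because $\Gamma$ is the signed distance to the line of centres.

In the non-collinear case, $\Gamma=1-r\cdot H$ with $r=M^{-1}(1,1,1)^{\mathsf T}$. For $p\in T$, the positivity of $M^{-1}$ gives $H(p)=\sum t_iH(z_i)$ with all $t_i>0$. Taking the scalar product with $\ell(p)$ and using (5.1) shows that $\sum t_i<1$. Hence $\Gamma(p)=1-\sum t_i>0$.

The implicit function theorem therefore gives $Q$ as a smooth function of $\eta$. Result 3.2 provides a measure $\mu^\eta$ with $v=0$ on its swarms. Its potential

$$u(x)=\tfrac12|x|^2-\int\log|x-x'|\,d\mu^\eta(x'),\qquad\nabla u=-v,$$

is constant on each swarm. Since the strengths of the swarms are fixed, the reduced energy $W(\eta)=E(\mu^\eta)$ satisfies $\nabla_{\eta_k}W=-b_kv(\eta_k)$. We claim that its Hessian at $\mu_m$ is positive definite modulo rotations.

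Suppose first that the centres are not collinear. Write $Q=c'+\phi\cdot H$, so that $\phi=0$ at the steady state. Then (3.1) reads

$$\frac{\partial W}{\partial y_k}=\frac{\phi_k}{2d_k^2}.$$

If the claim fails, there are $\delta y\ne0$ and $\tau\ge0$ with $\delta\phi=-\tau\,\delta y$. By (5.2), the first three equations in (6.1) become

$$(M\,\delta y)_i=\frac{\delta c'}{\tau+\kappa_i}.$$

So $\delta c'\neq0$, and we normalize $\delta c'=1$. The positivity of $M^{-1}$ gives $\delta y>0$ and $\tau\,\delta y\le r$. Using (5.3), we find

$$\langle\delta P\rangle=\langle1-\tau\,\delta y\cdot H\rangle-\langle\delta G\rangle\ \ge\ \langle\Gamma\rangle+\omega\cdot\delta y>0.$$

This contradicts the last equation in (6.1).

In the collinear case $m=a/2$, the Hessian is semi-definite by continuity in $m$. For a null vector, (3.1) shows that $\delta Q$ is constant, so $\delta y$ is $\delta Q$ times the positive vector in (5.4). But $d_1+d_2-d_0$ is at its minimum, so its variation vanishes. Hence $\delta Q=0$ and $\delta y=0$.

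After subtracting a rotation, $\delta\eta_1=0$ and $\delta\eta_2$ is normal to the line of centres. If $\delta\eta_2\ne0$, then $\delta G=-2G\,\delta\eta_2\cdot(z-\eta_2)/C_2$ has constant sign on $T$, which contradicts (6.1). This proves the claim.

It remains to allow arbitrary changes of the swarms. Just outside a swarm, $S$ is the analytic branch of $P(z,S)=0$ that equals $\bar z$ on the boundary, so it depends smoothly on $\eta$. Also, $\nabla u=0$ on the boundary and $\nabla^2u=2$ outside. Thus $u$ exceeds its value on the swarm by $\operatorname{dist}^2+O(\operatorname{dist}^3)$, uniformly in $\eta$.

We can therefore fix disjoint compact neighbourhoods $V_j$ of the swarms of $\mu_m$ such that, for all nearby $\eta$, the minimum of $u$ on $V_j$ is attained exactly on the corresponding swarm of $\mu^\eta$. Let $\mathcal A$ be the class of measures $\mu=\sigma+\sum b_k\delta_{\eta_k}$ with the following properties:

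- $\eta$ lies in a small closed ball about its steady value, with $\arg\eta_1$ fixed;
- $\sigma\ge0$ is non-atomic and supported in $\bigcup V_j$;
- $\sigma(V_j)=\mu_m(V_j)$ for each $j$.

For $\mu\in\mathcal A$ and $\nu=\mu-\mu^\eta$,

$$E(\mu)=W(\eta)+\int u\,d\nu-\frac12\iint\log|x-x'|\,d\nu(x)\,d\nu(x').$$

The second term is non-negative by the choice of the $V_j$. The last term, with its sign, is positive unless $\nu=0$, because $\nu$ has total mass zero [14]. This establishes the following result.

**Result 6.1.** For any $K$, the packings are the global minimizers of $E$ whenever they exist. For $K=2$, every overlapping state $\mu_m$ is the unique minimizer of $E$ in its class $\mathcal A$.

In appendix A, we relate these statements to the original model (1.1). Convergence means weak convergence of the weak vorticity together with convergence of the $\eta_k$.

**Result 6.2.** Fix $a,b_1,\dots,b_K>0$ and let $N\to\infty$.

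1. Every sequence of stable $N+K$ relative equilibria has a subsequence that converges to a steady state. For $K=1$ the limit is a packing, and for $K=2$ it is one of the states in result 5.1.
2. If packings exist, then every limit of global minimizers of $E$ is a packing.
3. For $K=2$, every $\mu_m$ is a limit of local minimizers of $E$, and hence of stable relative equilibria.

## 7. Discussion

We have found all steady states of the $N+1$ and $N+2$ problems. Overlapping states exist for all strengths, even when there is ample room for two disjoint holes. Result 4.1 accounts for the observation in [1] that the overlap does not depend on the initial data, since only one overlapping state has a single swarm.

Several questions remain. We have not shown that every one-sided initial condition converges to $\mu_0$ under the aggregation dynamics of [1]. All packings have the same energy, and we have not determined which of them are selected at finite $N$. Finally, for $K\ge3$, result 2.1 reduces the problem to finding the centres and the $(K-1)^2$ real coefficients of $Q$, but we have not classified the solutions.

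## Appendix A

### (a) Derivation of result 3.1

The curves $G_z=0$ and $G_w=0$ in $\mathbb P^1\times\mathbb P^1$ have bidegrees $(2,3)$ and $(3,2)$. They do not meet at infinity, because $\prod(z-\eta_k)$ has simple roots. So $G$ has 13 critical points in $\mathbb C^2$, counted with multiplicity.

Give a real critical point of multiplicity $\nu$ and index $\iota$ the weight $(\nu+\iota)/2$. Give a non-real one the weight $\nu/2$. The indices sum to 1, so the total weight is 7. In two dimensions, $\iota^2\le\nu$ and $\iota\equiv\nu\pmod2$ [15]. Hence every real critical point other than a non-degenerate saddle weighs at least 1.

The five peaks leave a weight of at most 2. Each bounded component of $\{G<0\}$ contains a local minimum and uses at least 1. So does each pair of circles that do not cross, through its point of tangency or its two complex intersections. If two such pairs shared these points, the circles would be coaxal and these points alone would weigh 4. Hence

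$$\#\{\text{non-crossing pairs}\}+\#\{\text{bounded components of }\{G<0\}\}\le2.$$

Points in exactly two discs have $G<0$. There is at least one such region if exactly one pair crosses, and there are at least two if exactly two pairs cross. The inequality therefore forces all three pairs to cross.

By Euler's formula, the bounded regions and the triple points together number 7. Each contributes a weight of at least 1, a region through its extremum. The peaks must then be maxima in five different regions where $G>0$.

A triple point is impossible: inversion about it gives three lines, for which at most four regions have the same sign. If the crossing points of some pair lay on opposite sides of the third circle, all eight sign patterns would occur, and again only four regions would have $G>0$.

So we can choose signs such that each $\pm C_k$ is positive at both crossing points of the other two circles. On the Riemann sphere, the discs $\{\pm C_k<0\}$ then overlap pairwise and have no common point. They define two triangles and three lenses of one sign, and three quadrilaterals of the other sign. Since $G<0$ near infinity, infinity lies in a quadrilateral. Exactly one of the chosen signs is therefore negative, and we have a necklace.

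Finally, the six crossings and seven extrema of a necklace account for all 13 critical points.

### (b) Derivation of result 3.2

For $0<t<g_*$, the curve $G=t$ in $\mathbb P^1\times\mathbb P^1$ is smooth by result 3.1. It has genus 4 and five real ovals, which bound planar domains $O_j$. By the Harnack–Klein theorem, the ovals cut the curve into two halves, exchanged by $(z,w)\mapsto(\bar w,\bar z)$.

The form $w\,dz$ has residue $R_k^2$ at $(\eta_k,\infty)$, and residue $-R_k^2$ at the conjugate point $(\infty,\bar\eta_k)$. Let $Y$ be the half containing $(\infty,0)$. The residue theorem on $Y$ gives

$$\sum_j\epsilon_j|O_j|=\pi\sum_k\epsilon_k'R_k^2.$$

Here $\epsilon_j=\pm1$ is the orientation of the $j$th oval. The sign $\epsilon_k'$ is positive if $(\eta_k,\infty)\in Y$ and negative otherwise, so $\epsilon_0'=-1$.

These signs are locally constant in $t$ and in the radii. Let $t\to0$, and then differentiate with respect to $R_k$. Each of the four arcs of circle $k$ borders exactly one of the five regions, so a signed sum of their lengths equals $2\pi R_k\epsilon_k'$. All four signs must therefore equal $\epsilon_k'$. Thus $\epsilon_j=\epsilon_k'$ for a region bordering circle $k$ from the inside, and $\epsilon_j=-\epsilon_k'$ for a region bordering it from the outside.

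It follows that $\epsilon_j=-1$ for the triangles, that $\epsilon_1'=\epsilon_2'=1$, and that $\epsilon_j=1$ for the lenses.

Now let $Q$ be close to $c$, and let $\varepsilon>0$ be small. The curve $P=\varepsilon$ deforms to $G=c/2$ through smooth curves: first raise $\varepsilon$ to $c/2$, and then move $Q$ to $c$. So it has the same signs, and it has the same residues at infinity.

Define $\chi$ using $\{P<\varepsilon\}$, so that $\chi=-\sum\epsilon_j1_{O_j}$. The area formula follows. Integrating $w\,dz/(z-x)$ over $\partial Y$ and applying the Cauchy–Pompeiu formula gives

$$S_\chi(x)=\chi(x)\,\bar x+\sum_{(x,w)\in Y}w.$$

The function $z$ has one pole on $Y$, so by the argument principle the sum has $1-\chi(x)$ terms. This gives the other two assertions for $P-\varepsilon$. We conclude by letting $\varepsilon\to0$.

### (c) Derivation of result 3.3

We use an index count of the kind given for quadrature domains in [16]. Map a circular domain conformally onto $D$. Near one boundary circle, use a logarithmic coordinate $\zeta$ in which that circle is the real axis and the domain lies above it. As in §4, the map $z$ extends by reflection, and

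$$v=z(\bar\zeta)-z(\zeta)=-2i\,(\operatorname{Im}\zeta)\,h,\qquad h=\frac{z(\zeta)-z(\bar\zeta)}{\zeta-\bar\zeta}.$$

The function $h$ is real-analytic and equals $z'$ on the axis. The normal field $-iz'$ winds once around the corresponding component of $\Sigma$.

Call a zero of $z'$ on the axis a *cusp*, and place it at $\zeta=0$. Univalence gives $z=z(0)+A\zeta^2+O(\zeta^3)$ with $A\ne0$. So $h/A=2\operatorname{Re}\zeta+O(|\zeta|^2)$.

On a small semicircle about the cusp, $h\ne0$, because $G$ has finitely many critical points. Also, $\operatorname{Re}(h/A)$ vanishes there exactly once. Hence $\arg h$ changes by less than $2\pi$, while $\arg z'$ changes by about $\pi$. The change in $\arg(h/z')$ is a multiple of $2\pi$, so it is at most $2\pi$ in absolute value.

Each cusp therefore lowers the winding number of $v$ around its component by at most 1. The field $v$ has winding number 1 on a large circle and about each of $\eta_1,\eta_2$. Each stagnation point has index at least $-1$, since $\operatorname{div}v=-2$ makes the Jacobian matrix non-zero. Consequently,

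$$1\ \ge\ 2+n-\#\{\text{cusps}\}-\#\{\text{stagnation points}\}.$$

It remains to check that cusps are degenerate peaks. At a cusp, the image of a half-disc has density one, so distinct cusps give distinct points. Each such point lies in the closure of $\{G>c\}$, and that set has density zero there. This cannot happen at a regular point, at a non-degenerate critical point, or at an isolated local minimum of $G$.

### (d) Derivation of result 6.2

The Hessian of $E$ in the direction $\xi$ is

$$\sum_j\gamma_j|\xi_j|^2+\operatorname{Re}\sum_{j<k}\gamma_j\gamma_k\frac{(\xi_j-\xi_k)^2}{(x_j-x_k)^2}.$$

Multiplying $\xi$ by a phase shows that, at a stable equilibrium, the second sum is bounded in modulus by the first. Take $\xi_j=\gamma_j^{-1/2}$ and $\xi_k=\pm\gamma_k^{-1/2}$, with all other entries zero. Subtracting the two resulting sums gives

$$|x_j-x_k|^2\ge\sqrt{\gamma_j\gamma_k}.$$

So the strong vortices stay apart, and for large $N$ all vortices are at least $\sqrt{a/N}$ apart. Comparison with an integral shows that the weak vortices within distance $r$ of any vortex induce a velocity at most $Cr$ there. The remaining weak vortices induce at most $a/r$.

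The equilibrium equations then show that all positions are bounded, and that the weak vortices stay a fixed distance from the strong ones. Any limit has bounded density by the separation. The bound $Cr$ allows us to pass to the limit in the equations, so the limit is a steady state. This proves part 1.

For parts 2 and 3, we use two standard facts. First, sampling the weak vortices independently from a bounded, compactly supported density gives configurations whose mean energy tends to the continuum energy. Second, truncating the logarithm shows that a limit of bounded configurations with bounded energy has non-atomic weak vorticity, and that its energy is at most the lower limit of their energies. Part 2 follows from these facts, part 1 and result 6.1.

For part 3, choose integers $N_j$ with sum $N$ and with $aN_j/N\to\mu_m(V_j)$. Minimize $E$ over configurations that have $N_j$ weak vortices in $V_j$, with $\eta$ constrained as in $\mathcal A$. By the same two facts and result 6.1, the minimizers converge to $\mu_m$. Let $u$ be the potential of $\mu_m$.

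Each weak vortex $x_i\in V_j$ minimizes over $V_j$ the function

$$u_i(x)=\tfrac12|x|^2-\sum_{k\ne i}\gamma_k\log|x-x_k|.$$

So $u_i(x_i)$ is at most the mean of $u_i$ over the $j$th swarm, and this mean tends to $\min_{V_j}u$. If $x_i\to x$ along a subsequence, truncation gives $u(x)\le\liminf u_i(x_i)$. Hence $x$ lies in the swarm.

For large $N$, all the constraints are therefore inactive, apart from the choice of $\arg\eta_1$. Since $E$ is invariant under rotations, the minimizers are unconstrained local minimizers of $E$.
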